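# Algebraic Families of Spherical Metrics and Transcendental Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the curvature equation
$$\Delta u+e^u=4\pi\sum_{j=1}^n(\theta_j-1)\delta_{p_j}$$
on a compact Riemann surface of any genus. Its solutions are the metrics of curvature $1$ with cone angles $2\pi\theta_j$, and they correspond to Fuchsian equations with unitary monodromy. For certain angles these equations are described by polynomials in the moduli and the accessory parameters. Eremenko conjectured that this happens in no further case. We prove the following.

(i) Outside three known families of angles, no nonempty open part of the unitary locus is algebraic, even over $\mathbb R$. This settles the conjecture in every genus.

(ii) Along any real algebraic arc through a generic metric, the monodromy is constant and only the points with integer angles can move.

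(iii) A co-axial metric with rational angles whose Fuchsian equation is defined over $\overline{\mathbb Q}$ has finite monodromy.

## 1 Introduction

Let $S$ be a compact Riemann surface of genus $g$, let $p_1,\dots,p_n\in S$ be distinct, with $2g-2+n>0$, and let $\theta_1,\dots,\theta_n>0$. A classical problem asks for the conformal metrics of curvature $1$ on $S$ with a cone of angle $2\pi\theta_j$ at each $p_j$. In a local coordinate $x$ such a metric is $\frac12e^u|dx|^2$, where
$$\Delta u+e^u=4\pi\sum_{j=1}^n(\theta_j-1)\delta_{p_j}.\tag{1.1}$$
Every solution has the form $u=\ln\bigl(8|h'|^2/(1+|h|^2)^2\bigr)$, where the developing map $h$ has monodromy in $\mathrm{PSU}(2)$. The metric is *co-axial* if this monodromy is conjugate into the diagonal subgroup. The map $h$ is a ratio of two solutions of
$$y''=Q(x)y,\qquad Q=-\tfrac12\{h,x\}=\frac{\theta_j^2-1}{4(x-p_j)^2}+O\Bigl(\frac1{x-p_j}\Bigr)\ \text{ near }p_j.\tag{1.2}$$

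Fix $\theta=(\theta_1,\dots,\theta_n)$. Let $\mathcal P_\theta$ be the set of all triples $(S,p,Q)$, where $Q$ is a projective connection with these principal parts and no other poles. It is an algebraic affine bundle of rank $3g-3+n$ over the moduli space. When $g\ge1$ we add a level structure, so that $\mathcal P_\theta$ is a variety. When $g=0$ we place the points at $0,1,\infty,t_1,\dots,t_{n-3}$. The coordinates on $\mathcal P_\theta$ are then $\boldsymbol t=(t_j)$ and the accessory parameters $\boldsymb{d}=(d_j)$, $d_j=\operatorname{Res}_{t_j}Q$. Put
$$U_\theta:=\{(S,p,Q)\in\mathcal P_\theta\mid\text{the projective monodromy of (1.2) is conjugate into }\mathrm{PSU}(2)\}.$$
Solving (1.1) means describing $U_\theta$.

Throughout, $r$ is the number of non-integers among the $\theta_j$. We write $d_1(\theta)$ for the $\ell_1$-distance from $(\theta_1-1,\dots,\theta_n-1)$ to the set of integer vectors with odd sum.

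**Theorem 1.1** (Mondello–Panov [20]). *Let $g=0$. If $U_\theta\ne\varnothing$, then $d_1(\theta)\ge1$. If $d_1(\theta)=1$, then all the metrics are co-axial.*

The starting point of this paper is the following result.

**Theorem 1.2** (Chen–Lin–Yang [8]). *Let $g=0$ and $r\geq3$. The configurations $\boldsymbol t$ that carry a co-axial metric are described by polynomial equations. If exactly one $\theta_j$ is an integer, they are finite in number and algebraic over $\mathbb Q(\theta)$.*

The problem is also algebraic on the sphere when $r\le3$ [13, 14], and on the torus for integer angles with $\sum(\theta_j-1)$ odd [6]. We give these three situations a name.

**Definition 1.3.** The angles $\theta$ are *rigid* if one of the following holds:

- (a) $g=0$ and $r\le3$;
- (b) $g=0$ and $d_1(\theta)=1$;
- (c) $g=1$, $r=0$ and $\sum_j(\theta_j-1)$ is odd.

After reviewing case (a), Eremenko [12, Section 9] conjectured that the equation for the accessory parameters is algebraic in no other case. Cases (b) and (c) must be added to his list. So the question is:

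> *For which angles is $U_\theta$ algebraic? More generally, which algebraic families of spherical metrics exist?*

Unitarity is a real condition, so we allow polynomial equations and inequalities in the real and imaginary parts of the coordinates. Sets defined in this way are called *semialgebraic*.

**Theorem 1.4.** *Suppose $U_\theta\neq\varnothing$.*

1. *If $\theta$ is rigid, then $U_\theta$ is a constructible subset of the complex variety $\mathcal P_\theta$.*
2. *If $\theta$ is not rigid, then every semialgebraic subset of $U_\theta$ has empty interior in $U_\theta$.*

*In particular, $U_\theta$ is semialgebraic if and only if $\theta$ is rigid.*

We deduce this from a statement about curves. A *Nash arc* is a nonconstant real-analytic map of an open interval whose graph is semialgebraic. Let $S^\circ$ be $S$ with the $r$ points of non-integer angle removed. For a point of $U_\theta$, the projective monodromy is a representation of $\pi_1(S^\circ)$. We call the point *special* if the conjugacy class of this representation is fixed by a mapping class of $S^\circ$ of infinite order.

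**Theorem 1.5.** *Consider a Nash arc in $U_\theta$.*

1. *If the Riemann surface $S^\circ$ is constant along the arc, then so is the monodromy.*
2. *If the arc contains a point that is not special, then $S^\circ$ and the monodromy are both constant along it.*

*Moreover, if $\theta$ is not rigid, the special points form a meagre subset of $U_\theta$.*

The hypothesis in part 2 is needed for the conclusion about $S^\circ$; see Example 4.1. For the equations of Heun and Lamé, with any number of additional apparent singularities, the conclusion about the monodromy holds without it.

**Theorem 1.6.** *If $(g,r)$ is $(0,4)$, $(1,0)$ or $(1,1)$, then the monodromy is constant along every Nash arc in $U_\theta$.*

These results have arithmetic consequences opposite to Theorem 1.2.

**Corollary 1.7.** *Let $g=0$ and $n=r\ge4$.*

1. *For almost every $\boldsymbol t\in\mathbb C^{n-3}$, every solution of (1.1) has an accessory parameter that is transcendental over $\mathbb Q(\theta,\boldsymbol t,\bar{\boldsymbol t})$.*
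2. *If $n=4$, then $U_\theta$ contains no Nash arc. For every compact $K\subset\mathcal P_\theta$, every $D$ and every $\varepsilon>0$, the number of points of $U_\theta\cap K$ whose coordinates are algebraic of degree $\le D$ and height $\le H$ is $O(H^\varepsilon)$.*

For co-axial metrics we can treat individual points, in any genus.

**Theorem 1.8.** *Suppose $(S,p,Q)$ is defined over $\overline{\mathbb Q}$ and comes from a co-axial metric. Then there is a developing map $h=F_1^{b_1}\cdots F_k^{b_k}$, where the $F_i$ are meromorphic functions on $S$ and the $b_i$ are real algebraic numbers. If all $\theta_j$ are rational, the monodromy is finite.*

**Remark 1.9.** We do not know whether the monodromy can vary along a Nash arc consisting of special points when $3g-3+r\ge2$. We also prove no transcendence statement for an individual metric that is not co-axial.

The main idea is to complexify a Nash arc. This gives two algebraic families of Fuchsian equations that have the same monodromy but live on oppositely oriented surfaces, much as in Bers' simultaneous uniformization. Hodge theory then forces the surfaces to be constant, and a WKB argument forces the monodromy to be constant. The second step is related to the discreteness theorems for equations with real or unitary monodromy on a fixed surface [2, 9, 11, 15]. It uses the single-valued pairing of solutions that appears in Beukers' work [3].

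Section 2 contains two lemmas on monodromy. Theorem 1.5 is proved in Section 3. Theorems 1.4 and 1.6 and Corollary 1.7 are proved in Section 4, and Theorem 1.8 in Section 5.

## 2 The monodromy of the curvature equation

Let $\Sigma$ be an oriented surface of genus $g$ with $r$ punctures. Let $\mathrm{Mod}(\Sigma)$ be its pure mapping class group and $\mathcal T$ its Teichmüller space. A *marking* identifies $\Sigma$ with $S^\circ$.

Suppose (1.2) is apparent at every point of integer angle. Then a marking gives a projective monodromy $\rho\colon\pi_1(\Sigma)\to\mathrm{PSL}(2,\mathbb C)$, and we call $\chi=\operatorname{tr}^2\rho$ its *character*. A representation into $\mathrm{PSU}(2)$ is determined up to conjugacy by its character.

After a choice of spin structure, the linear monodromy of (1.2) around $p_j$ has eigenvalues $-e^{\pm\pi i\theta_j}$. Let $\mathcal R$ be the space of conjugacy classes of representations $\pi_1(S\setminus\{p_1,\dots,p_n\})\to\mathrm{SU}(2)$ with these local eigenvalues. Each character comes from finitely many points of $\mathcal R$. The space $\mathcal R$ is connected. If it contains irreducible classes, they form a connected, open, dense analytic manifold $\mathcal R^{\rm irr}$ of dimension $6g-6+2r$; see [1, 24].

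The first lemma is the Ehresmann–Thurston principle.

**Lemma 2.1.** *The monodromy map from the marked points of $U_\theta$ to $\mathcal R$ is continuous and open.*

*Proof.* Continuity is clear. Take a metric with monodromy $\rho$, and triangulate it by small geodesic triangles with all $p_j$ among the vertices. Let $\tilde\rho$ be close to $\rho$, with the same local eigenvalues. Move the developed vertices slightly and $\tilde\rho$-equivariantly, letting each vertex of non-integer angle follow the fixed point of its local monodromy.

The new triangles glue to a spherical surface with monodromy $\tilde\rho$. Each of its cone angles is close to the old one and congruent to it modulo $2\pi$, hence equal to it. As $\tilde\rho\to\rho$, the surfaces converge in the bi-Lipschitz sense and the developing maps converge. So the triples $(S,p,Q)$ converge. ∎

The second lemma uses Goldman's twist flows [16]. The degree computation in it is of the kind made by Charles and Marché [7].

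**Lemma 2.2.** *Suppose $U_\theta\ne\varnothing$ and $\theta$ is not rigid. Then $\mathcal R$ has no isolated points. For each $\psi\in\mathrm{Mod}(\Sigma)$ of infinite order, the points of $\mathcal R$ whose character is fixed by $\psi$ form a closed nowhere dense set.*

*Proof.* If $(g,r)=(1,0)$, then $\mathcal R=\mathrm U(1)^2/\pm$ with the linear action of $\mathrm{SL}(2,\mathbb Z)$, and the claim is clear. In the other cases $\Sigma$ has a pants decomposition with $3g-3+r\ge1$ curves.

*Step 1. For each pants decomposition, some point of $\mathcal R$ is irreducible on every pair of pants.*

Assign to a matrix in $\mathrm{SU}(2)$ of trace $2\cos\alpha$ the number $\alpha\in[0,\pi]$. Three matrices with product $I$ and numbers $\alpha_1,\alpha_2,\alpha_3$ exist exactly when
$$|\alpha_1-\alpha_2|\le\alpha_3\le\min\{\alpha_1+\alpha_2,\ 2\pi-\alpha_1-\alpha_2\}.$$
They are irreducible exactly when both inequalities are strict.

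Assign such numbers to all curves and punctures, and impose these inequalities on every pair of pants. This defines a convex polytope, and the point with all coordinates $\pi/2$ satisfies every inequality strictly. For $r=0$ this point suffices, since a sign coming from the integer angles does not change a trace $0$.

For $r\geq1$, absorb that sign into one puncture and project the polytope to the puncture coordinates. The image is the set of local data of $\mathrm{SU}(2)$ representations. It is the whole cube if $g\ge1$, and it is the region $d_1\ge1$ if $g=0$ [20]. In both cases our data form an interior point of the image. By convexity this point has a preimage satisfying every inequality strictly.

Hence $\mathcal R^{\rm irr}$ is nonempty and of positive dimension. By analyticity, irreducibility on any given pair of pants holds on an open dense subset of it.

*Step 2.* It remains to show that $\psi$ does not fix all characters of $\mathcal R^{\rm irr}$. By the Nielsen–Thurston classification, there is an essential simple closed curve $\gamma$ and a power of $\psi$ that sends it to a curve $\delta$ with $k=i(\gamma,\delta)>0$. If $\psi$ fixed all characters, then $\operatorname{tr}^2\rho(\delta)=\operatorname{tr}^2\rho(\gamma)$ for all $\rho$.

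Put $\delta$ in minimal position. The curve $\gamma$ cuts it into $k$ arcs, and each arc together with $\gamma$ spans a pair of pants. By Step 1, choose $\rho$ irreducible on all of these, with $\rho(\gamma)$ diagonal. Twisting along $\gamma$ by $D(v)=\operatorname{diag}(v,v^{-1})$, $|v|=1$, gives representations $\rho_v$ with $\rho_v(\gamma)=\rho(\gamma)$ and
$$\operatorname{tr}\rho_v(\delta)=\pm\operatorname{tr}\bigl(D(v)^{\epsilon_1}A_1\cdots D(v)^{\epsilon_k}A_k\bigr).$$
Here $\epsilon_i=\pm1$ are the signs of the crossings and $A_i\in\mathrm{SU}(2)$ corresponds to the $i$-th arc.

The coefficient of $v^k$ is a product of one entry from each $A_i$. That entry is off-diagonal if the arc returns to the side of $\gamma$ from which it started, and diagonal otherwise. Irreducibility on the corresponding pair of pants implies that $A_i$ is not diagonal in the first case and not antidiagonal in the second. Since $A_i$ is unitary, the entry is nonzero. So $\operatorname{tr}^2\rho_v(\delta)$ is not constant, a contradiction. ∎

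## 3 Proof of Theorem 1.5

The last assertion of the theorem follows from Lemmas 2.1 and 2.2, because $\mathrm{Mod}(\Sigma)$ is countable and preimages of nowhere dense sets under open continuous maps are nowhere dense.

If $g=0$ and $r\le3$, then $\mathcal T$ is a point and the local exponents allow only finitely many characters, so parts 1 and 2 are trivial. We exclude this case from now on.

### 3.1 General setting

Let $a(s)$ be a Nash arc in $U_\theta$, defined for real $s$ near $0$. Its coordinates are algebraic functions of $s$, holomorphic in a disc $\Delta$ around $0$. For $s\in\Delta$, let $b(s)$ be the complex conjugate of the equation $a(\bar s)$. It lives on the mirror image of the surface of $a(\bar s)$, and it is also holomorphic and algebraic in $s$.

Hence there is a smooth connected affine curve $C\supset\Delta$ over which $a$ and $b$ extend to algebraic families of equations. Denote their punctured surfaces by $S_s^\circ$ and $S_s'^\circ$. We may replace $C$ by a finite unramified cover whenever we wish.

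Fix a marking of $S_0^\circ$. The same map is an *orientation-reversing* marking of its mirror image $S_0'^\circ$. Transport both markings over the universal cover $\widetilde C$. We obtain

- a holomorphic map $F\colon\widetilde C\to\mathcal T$ with $F(s)=S_s^\circ$;
- an antiholomorphic map $F'\colon\widetilde C\to\mathcal T$, where $F'(s)$ is the mirror image of $S_s'^\circ$.

They are equivariant under homomorphisms $\varphi,\varphi'\colon\pi_1(C)\to\mathrm{Mod}(\Sigma)$, and $F'(s)=F(\bar s)$ on $\Delta$.

Apparentness at the integer points holds for real $s\in\Delta$, hence everywhere. So the two families have characters $\chi_s$ and $\chi'_s$, holomorphic on $\widetilde C$. For real $s\in\Delta$ we have $\chi_s'=\overline{\chi_s}=\chi_s$. By analytic continuation,
$$\chi_s=\chi_s'\qquad\text{for all }s\in\widetilde C.\tag{3.1}$$
Parts 1 and 2 of Theorem 1.5 follow from Propositions 3.1 and 3.3 below.

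### 3.2 The surface is constant

**Proposition 3.1.** *If no mapping class of infinite order fixes $\chi_s$ for all $s$, then $F$ is constant.*

*Proof.* Choose a finite characteristic cover of $\Sigma$ that is branched at every puncture and whose compactification $\widehat\Sigma$ has genus $\ge2$. If $r=0$, take $\widehat\Sigma=\Sigma$. A torsion-free subgroup $\Gamma\subset\mathrm{Mod}(\Sigma)$ of finite index lifts to $\mathrm{Mod}(\widehat\Sigma)$: use the lifts that act trivially on $H_1(\widehat\Sigma,\mathbb Z/3)$. After passing to a cover of $C$, both $\varphi$ and $\varphi'$ take values in $\Gamma$.

For $\sigma\in\pi_1(C)$, (3.1) gives
$$\varphi(\sigma)\chi_s=\chi_{\sigma s}=\chi'_{\sigma s}=\varphi'(\sigma)\chi_s .$$
So $\varphi(\sigma)^{-1}\varphi'(\sigma)$ fixes every $\chi_s$. It therefore has finite order, and it lies in $\Gamma$, so it is trivial. Thus $\varphi=\varphi'$.

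The first cohomology groups of the compactified covers of $S_s^\circ$ and $S_s'^\circ$ form polarizable variations of Hodge structure $V$ and $V'$ of weight one on $C$. Since $\varphi=\varphi'$, both have the same underlying local system, with fibre $H^1(\widehat\Sigma,\mathbb Z)$. Since $S_0'^\circ$ is the mirror image of $S_0^\circ$, we have $V_0'^{\,0,1}=V_0^{1,0}$ and $V_0'^{\,1,0}=V_0^{0,1}$.

The identity is a global flat section of $\operatorname{Hom}(V,V')$. By the theorem of the fixed part [23, Theorem 7.22], the Hodge components of a global flat section of a polarizable variation over an algebraic curve are flat. Let $e$ be the component of type $(-1,1)$.

At $s=0$, the map $e$ is the projection onto $V_0^{1,0}$ with kernel $V_0^{0,1}$. At any $s$, its type forces it to annihilate $V_s^{0,1}$. Hence $V_s^{0,1}=V_0^{0,1}$ for all $s$. By Torelli's theorem, the covering curves are all isomorphic. The surfaces $S_s^\circ$ are recovered from them as quotients by the deck group, so $F$ is constant. ∎

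**Remark 3.2.** This proof uses only that the characters along the arc are real. It therefore also applies to the equations that uniformize hyperbolic surfaces with $n$ cusps, with $\Sigma$ punctured at all $n$ points. A Fuchsian character has finite stabilizer. So the accessory parameters of the classical uniformization problem are not algebraic along any Nash arc of the moduli space.

### 3.3 The monodromy is constant

**Proposition 3.3.** *If $F$ is constant, then $\chi_s$ is constant.*

*Proof.* Since $F'(s)=F(\bar s)$ on $\Delta$, the map $F'$ is the same constant. After passing to a cover of $C$, both families of marked surfaces are trivial. (For $(g,r)=(1,0)$, use $p_1$ as the origin.) So $a(s)$ is an equation $y''=Q_sy$ on a fixed surface $S$, and the complex conjugate of $b(s)$ is an equation $w''=\widetilde Q_sw$ on the same $S$. The points of non-integer angle are fixed and common to both equations. Only the apparent singularities move.

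Each $\chi_s(\gamma)$ is now a holomorphic function on $C$, and it suffices to show that it is bounded near every point at infinity. From now on $s$ is a local coordinate at such a point.

Fix a generic meromorphic projective connection $Q_*$ on $S$. By algebraicity there are integers $m,\tilde m$, nonzero meromorphic quadratic differentials $q,\tilde q$ and a finite set $E\subset S$ such that
$$Q_s-Q_*=s^{-m}\bigl(q+O(s)\bigr),\qquad \widetilde Q_s-Q_*=\bar s^{\,-\tilde m}\bigl(\tilde q+O(|s|)\bigr)$$
locally uniformly on $S\setminus E$. Enlarge $E$ to contain the zeros and poles of $q$ and $\tilde q$, the poles of $Q_*$, and the limits of all singular points.

If $m\le0$ or $\tilde m\le0$, then the characters are bounded, by (3.1). So assume, by symmetry, that $m\ge\tilde m>0$. Let $s\to0$ with $\arg s=\alpha$ fixed, and put $R=|s|^{-m/2}$. Then, in local coordinates on $S\setminus E$,
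$$R^{-2}Q_s\to A:=e^{-im\alpha}q,\qquad R^{-2}\widetilde Q_s\to B:=\begin{cases}e^{im\alpha}\tilde q,&\tilde m=m,\\0,&\tilde m<m.\end{cases}$$
We shall prove that $A=B$. This cannot hold for every $\alpha$, and the contradiction finishes the proof.

*Step 1. A single-valued function.* Lift the two projective monodromies of a set of generators to matrices $M_i,M_i'\in\mathrm{SL}(2,\mathbb C)$, holomorphic on $\widetilde C$. On the real arc the two monodromies are conjugate, since a unitary representation is conjugate to its complex conjugate. So, for one choice of signs, the linear system $M_iX=\pm XM_i'$ has a nonzero solution at uncountably many points of the arc. This condition is the vanishing of holomorphic minors, so it holds on all of $\widetilde C$.

Consequently, for every $s$ and any bases of solutions $y_1,y_2$ and $w_1,w_2$, there is a matrix $c\neq0$ such that
$$f=\sum_{i,k}c_{ik}\,y_i\overline{w_k}$$
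is single-valued up to sign, as a section of $|K_S|^{-1}$. In a local coordinate put
$$Y=\begin{pmatrix}y_1&y_2\\y_1'/R&y_2'/R\end{pmatrix},\qquad W=\begin{pmatrix}w_1&w_2\\w_1'/R&w_2'/R\end{pmatrix},\qquad N=Y\,c\,W^*.$$
The entries of $N$ are $f$, $f_{\bar x}/R$, $f_x/R$ and $f_{x\bar x}/R^2$. So $\psi_s:=R^{-1}\ln\|N\|$ is well defined on compact subsets of $S\setminus E$, up to an error $O(1/R)$ from changes of coordinate.

We have
$$Y'=R\begin{pmatrix}0&1\\R^{-2}Q_s&0\end{pmatrix}Y,\tag{3.2}$$
and similarly for $W$. Hence the functions $\psi_s$ are locally uniformly Lipschitz. Scale $c$ so that $\psi_s$ vanishes at a base point. Along a sequence $s\to0$, they converge locally uniformly to a continuous function $\psi$ on $S\setminus E$.

*Step 2. The function $\psi$ is subharmonic.* On a small disc in $S\setminus E$, put $\xi=\int\sqrt A$ and $\eta=\int\sqrt B$. The Liouville–Green approximation [21, Chapter 6] gives a basis of solutions for which
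$$Y=P\operatorname{diag}\bigl(e^{R\xi+o(R)},\,e^{-R\xi+o(R)}\bigr),$$
with $P$ and $P^{-1}$ bounded. The same holds for $W$ and $\eta$ when $B\not\equiv0$. When $B\equiv0$, conjugating the analogue of (3.2) by $\operatorname{diag}(1,\delta)$, with $\delta$ small, gives a basis with $\|W^{\pm1}\|\le e^{o(R)}$.

In either case, after passing to a subsequence,
$$\psi=\max_{\epsilon,\epsilon'\in\{\pm1\}}\bigl\{\kappa_{\epsilon\epsilon'}+\operatorname{Re}(\epsilon\xi+\epsilon'\eta)\bigr\}\tag{3.3}$$
on the disc, with constants $\kappa_{\epsilon\epsilon'}\in[-\infty,\infty)$. In particular $\psi$ is subharmonic.

*Step 3. The function $\psi$ is bounded above near $E$.* Let $|x|\le1$ be a coordinate disc that meets $E$ only at $x=0$. The singular points of the two equations in this disc tend to $0$. At most one of them has a non-integer angle, and if there is one, it is $x=0$. Below, $C_0$ denotes constants independent of $s$. By (3.2), continuation along the unit circle changes Cauchy data by a factor at most $e^{C_0R}$.

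Choose $y_1,y_2$ so that the columns of $Y(1)$ are unit vectors. If all singular points in the disc are apparent, take $Y(1)=I$. Otherwise take eigenvectors of the monodromy along the unit circle. Its two eigenvalues are a fixed positive distance apart, and its norm is at most $e^{C_0R}$. So in both cases $\|Y(1)^{-1}\|\le e^{C_0R}$. Choose $w_1,w_2$ in the same way. In these bases,
$$\|c\|\le e^{C_0R}\|N(1)\|.$$

Let $\Pi(x)=\prod_j(x-p_j(s))^{(\theta_j-1)/2}$, where the product runs over the singular points of $Q_s$ in the disc. By the choice of basis, each $\Pi y_i$ is either holomorphic in the whole disc, or equal to $x^{\theta_j}$ times such a function, where $\theta_j$ is the non-integer angle parameter. The maximum principle gives $|\Pi y_i|\le e^{C_0R}$ throughout the disc.

By Cauchy's estimates, on each compact subset $K$ of the punctured disc we get $\|Y\|\le C_Ke^{C_0R}$, with $C_0$ independent of $K$. The same bound holds for $W$. Therefore $\psi\le\psi(1)+C_0$ on the punctured disc.

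*Step 4.* By Steps 2 and 3, $\psi$ extends to a subharmonic function on the compact surface $S$, so it is constant. One of the harmonic functions in (3.3) is then constant on an open set. There $\epsilon\sqrt A+\epsilon'\sqrt B=0$, and hence $A=B$ on $S$. ∎

This completes the proof of Theorem 1.5.

## 4 Proofs of Theorems 1.4 and 1.6

*Proof of Theorem 1.4.* Suppose $\theta$ is rigid.

First let $g=0$ and suppose that $r\le2$ or $d_1(\theta)=1$. Then all the metrics are co-axial. Their developing maps are products of powers $(x-p_j)^{\pm\theta_j}$ and a rational function of bounded degree. The conditions on the critical points of such a map are constructible; see [8, Section 3] and [13]. By Chevalley's theorem, $U_\theta$ is constructible.

In the remaining rigid cases, every equation that is apparent at the integer points has the same irreducible projective monodromy, and it is unitary. For $g=0$ and $r=3$ this is because an irreducible representation of a free group of rank two is determined by three traces. In case (c) it is because two matrices with commutator $-I$ generate a Klein four-group projectively. So $U_\theta$ is the locus of apparentness, which is given by polynomial equations [8, Theorem 2.1].

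Now suppose $\theta$ is not rigid, and let $Z\subset U_\theta$ be semialgebraic. Decompose $Z$ into finitely many Nash cells and choose a marking on each. On a cell the character is real-analytic, and there are two possibilities.

- Some mapping class of infinite order fixes all characters of the cell.
- No such class exists. By Baire's theorem, the non-special points are then dense in the cell. By Theorem 1.5, the character is constant along every Nash arc through such a point. So its differential vanishes on a dense set, and it is constant on the cell.

By Lemma 2.2, the monodromies of the points of $Z$, taken with all markings, form a meagre subset of $\mathcal R$. By Lemma 2.1, $Z$ has no interior point in $U_\theta$. ∎

*Proof of Theorem 1.6.* For rigid angles only finitely many characters occur, so assume $\theta$ is not rigid. We use the notation of Section 3.1. By Proposition 3.3 we may assume that $F$ is not constant. The moduli space of $\Sigma$ is a curve, and $C$ dominates it. So $\varphi(\pi_1(C))$ has finite index in $\mathrm{Mod}(\Sigma)$.

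For the three given types, the $\mathrm{SL}(2,\mathbb C)$ character variety with fixed local traces is an irreducible cubic surface
$$x^2+y^2+z^2+xyz=\lambda_1x+\lambda_2y+\lambda_3z+\lambda_4 .$$
Let $Z$ be the Zariski closure in this surface of the monodromies of $a(s)$, $s\in\widetilde C$. It is irreducible and invariant under a subgroup of finite index in $\mathrm{Mod}(\Sigma)$.

If $Z$ is the whole surface, then by Lemma 2.2 no mapping class of infinite order fixes all $\chi_s$. Proposition 3.1 then makes $F$ constant, contrary to our assumption. Also $Z$ is not a curve, because a pseudo-Anosov mapping class (Anosov, for the torus) preserves no affine algebraic curve in these surfaces, by Cantat and Loray [5]. So $Z$ is a point. ∎

*Proof of Corollary 1.7.* A co-axial metric on the sphere with at least three cone points has an integer angle [10]. So all our metrics have irreducible monodromy. By Luo's theorem [19], the monodromy map of $\mathcal P_\theta$ is a local biholomorphism at such points. Hence $U_\theta$, if nonempty, is an analytic manifold of real dimension $2(n-3)$. By Theorem 1.1, $\theta$ is not rigid.

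1. If $\boldsymbol d$ is algebraic over $\mathbb Q(\theta,\boldsymbol t,\bar{\boldsymbol t})$, then $(\boldsymbol t,\boldsymbol d)$ lies on a real algebraic set $Z$ of dimension $\le2(n-3)$ defined over $\mathbb Q(\theta)$. There are countably many such sets. Suppose $Z\cap U_\theta$ has positive measure in $U_\theta$. By analyticity, $Z$ contains an open subset of $U_\theta$. As the dimensions agree, that subset contains a semialgebraic ball of $Z$ which is open in $U_\theta$, contradicting Theorem 1.4. So the points in question form a null set in $U_\theta$, and their projections form a null set in $\mathbb C^{n-3}$.

2. By Theorem 1.6 and local injectivity of the monodromy map, $U_\theta$ contains no Nash arc. We may take $K$ semialgebraic. Unitarizability is a semialgebraic condition on the monodromy matrices, which are analytic on $\mathcal P_\theta$ once paths are chosen locally. So $U_\theta\cap K$ is globally subanalytic. By the theorem of Pila–Wilkie, in Pila's form [22], such a set has $O(H^\varepsilon)$ algebraic points of bounded degree and height $\le H$ outside its connected semialgebraic subsets of positive dimension. Here there are no such subsets. ∎

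**Example 4.1.** Let $h=\bigl(x(x-1)(x-t)\bigr)^{9/20}$ with $0<t<1$. Its critical points are the two distinct roots of $3x^2-2(1+t)x+t$. So $h$ develops a co-axial metric with
$$\theta=\bigl(\tfrac9{20},\tfrac9{20},\tfrac9{20},\tfrac{27}{20},2,2\bigr).$$
Here $r=4$ and $d_1(\theta)=17/10$, so $\theta$ is not rigid. Varying $t$ gives a Nash arc of special points. The surface $S^\circ$ varies along it, while the monodromy is constant, as Theorem 1.6 requires.

## 5 Proof of Theorem 1.8

We use the analytic subgroup theorem of Wüstholz [25]; see also [17]. It says the following. Let $\mathbb G$ be a connected commutative algebraic group over $\overline{\mathbb Q}$, and let $\mathfrak b\subset\operatorname{Lie}\mathbb G$ be a subspace defined over $\overline{\mathbb Q}$. If $v\in\mathfrak b_{\mathbb C}$ and $\exp v$ is algebraic, then there is a connected algebraic subgroup $\mathbb H$ with $v\in(\operatorname{Lie}\mathbb H)_{\mathbb C}\subset\mathfrak b_{\mathbb C}$.

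Bost and Künnemann [4] used transcendence methods in a closely related way, for unitary connections on line bundles over number fields with a real place.

*Proof of Theorem 1.8.* If the monodromy is trivial, $h$ is itself meromorphic on $S$. Otherwise choose $h$ with diagonal monodromy and put $\omega=dh/h$. This meromorphic differential has simple poles, with residues $\pm1$ or $\pm\theta_j$, and all its periods are purely imaginary.

A nontrivial diagonal group has exactly two fixed points on the sphere. So $\pm\omega$ are the only meromorphic differentials satisfying $\{\exp\int\omega,x\}=-2Q$. This equation is algebraic in $\omega$ and its derivatives, and it is defined over $\overline{\mathbb Q}$. Hence $\omega$ is defined over $\overline{\mathbb Q}$.

Let $D$ be the set of poles of $\omega$, and let $G$ be the generalized Jacobian of $(S,D)$. It is an extension of the Jacobian $J$ of $S$ by a torus. Its period lattice is $H_1(S\setminus D,\mathbb Z)$, and $\omega$ is the pull-back of an invariant form on $G$. Let $\overline G$ be the complex conjugate group, and put
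$$\mathbb G=G\times\overline G,\qquad \mathfrak b=\ker(\omega+\bar\omega).$$
For each period $\gamma$ of $G$, the vector $(\gamma,\bar\gamma)$ is a period of $\mathbb G$. It lies in $\mathfrak b_{\mathbb C}$, because $\int_\gamma\omega$ is purely imaginary.

Apply the analytic subgroup theorem to a basis of periods, and add the resulting subgroups. We get a connected subgroup $\mathbb H$ whose Lie algebra contains every $(\gamma,\bar\gamma)$ and is annihilated by $\omega+\bar\omega$.

Since $H_1(S,\mathbb R)\cong\operatorname{Lie}J$ as real vector spaces, the images of the vectors $(\gamma,\bar\gamma)$ span $\operatorname{Lie}(J\times\overline J)$ over $\mathbb C$. So $\mathbb H$ maps onto $J\times\overline J$, and $\mathbb G/\mathbb H$ is a torus. The form $\omega+\bar\omega$ descends to this torus. Restricting to $G\times\{0\}$ and pulling back to $S$, we obtain
$$\omega=\sum_ib_i\,\frac{dF_i}{F_i}$$
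with meromorphic functions $F_i$ on $S$ and constants $b_i$.

We may choose the $F_i$ with linearly independent divisors. Comparing residues then shows that each $b_i$ is a rational linear combination of $1$ and the $\theta_j$. The $\theta_j$ are algebraic because $Q$ is. So the $b_i$ are real algebraic numbers, and they are rational if the $\theta_j$ are. In the latter case a power of $h$ is single-valued. ∎

**Example 5.1.** Let $E=\mathbb C/(\mathbb Z\omega_1+\mathbb Z\omega_2)$ have algebraic invariants $g_2,g_3$. Let $a=s_1\omega_1+s_2\omega_2$, with $s_1,s_2\in\mathbb R$, be a critical point of the Green function of $E$ that is not a half-period. Lin and Wang [18] showed that $a$ gives a solution of $\Delta u+e^u=8\pi\delta_0$ with
$$h=e^{2x\zeta(a)}\frac{\sigma(x-a)}{\sigma(x+a)},\qquad Q=2\wp(x)+\wp(a).$$
Its monodromy is generated by multiplication by $e^{4\pi is_1}$ and $e^{4\pi is_2}$. By Theorem 1.8, either $a$ is a torsion point or $\wp(a)$ is transcendental.
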